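\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Cubics with vanishing hessian]{Cubic hypersurfaces with vanishing hessian:\\ scrolls, fibrations and canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $N$, a cubic hypersurface in $\p^N$ with vanishing hessian is a cone or a scroll in linear spaces tangent to the dual of its polar image. Gondim and Russo had shown this for $N\le 6$. For $N\le 13$ we prove that the hessian of a cubic vanishes if and only if the cubic is a Perazzo form or is fibred in Perazzo forms over $\p^1$ or $\p^2$. For $N\le 12$ we reduce the cubics which are not Perazzo forms to four canonical forms. Finally we construct a cubic in $\p^{31}$ with vanishing hessian which has no such fibration over any projective space, and whose polar image is not a cone.
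\end{abstract}

\maketitle

\section*{Introduction}

This paper establishes the scroll structure of cubic hypersurfaces with vanishing hessian in every $\p^N$ (Theorem \ref{scroll}), and describes these cubics for $N\le 13$ (Theorem \ref{structure}, Corollary \ref{N13} and Theorem \ref{canonical}).

A hypersurface $X=V(f)\subset\p^N$ has vanishing hessian when the closure $Z\subset(\p^N)^*$ of the image of its polar map is a proper subvariety. Hesse believed that only cones have this property. Gordan and Noether \cite{GN} showed that he was right exactly for $N\le3$. Cubics were then studied by Perazzo \cite{Pe}, whose name is attached to the forms
\begin{equation}\label{perazzo}
\sum_{i=1}^m x_iC_i(w)+D(w)
\end{equation}
with algebraically dependent quadrics $C_i$.

The work closest to ours is that of Gondim and Russo \cite{GR}. For $N\le6$ they proved that a cubic with vanishing hessian, not a cone, is a scroll in linear spaces tangent to the dual variety $Z^*$, and they gave canonical forms, all of type \eqref{perazzo}. The recent paper \cite{BFG} relies on this classification. It observes that the linear span $\langle Z^*\rangle$ still lies in $\Sing X$ in all the examples of \cite{GR} with $N\ge7$. Related results concern cubics with degenerate Gauss map \cite{Fu}, forms of hessian rank at most four \cite{dB}, and constructions in higher degree \cite{CRS,GRS}.

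Our results on a cubic $X$ with vanishing hessian, not a cone, are the following.
\begin{itemize}
\item For every $N$ and every value of $\codim(Z)$, the cubic is swept out by linear spaces of dimension $\dim(Z^*)+1$ tangent to $Z^*$.
\item Suppose that $N\le13$, or more generally that $\dim(Z^*)\le\codim(Z)+4$ with $N$ arbitrary. If $\langle Z^*\rangle\subseteq\Sing X$, then $f$ is a Perazzo form. Otherwise $f$ is fibred in Perazzo forms, over $\p^2$ if $\langle Z^*\rangle\subseteq X$ and over $\p^1$ if not. Conversely, such a fibration forces the hessian to vanish.
\item For $N\le12$ the cubics which are not Perazzo forms have one of four explicit equations. In particular $\langle Z^*\rangle\subseteq X$ for $N\le 11$, and this fails in $\p^{12}$.
\item The description by fibrations does not extend to all dimensions: there is a cubic in $\p^{31}$ with $\codim(Z)=1$ and $\langle Z^*\rangle=\p^{31}$.
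\end{itemize}
We treat \eqref{perazzo} as one class and do not list the algebraically dependent systems of quadrics. We also do not determine the first $N$, between $14$ and $31$, for which the description by fibrations fails.

Section \ref{prelim} fixes the notation and collects the differential identities we need. In Section \ref{secscroll} we combine them with a degree argument on a real sphere to obtain the scroll structure. Section \ref{secfib} introduces Perazzo fibrations and proves the structure theorem, by an analysis of the polar quadrics of the points of $Z^*$. The canonical forms are derived in Section \ref{seccan}, and the example in $\p^{31}$ occupies Section \ref{secex}.

\section{Preliminaries}\label{prelim}

\subsection{The polar image and its dual}

We work over $\C$. Let $V$ be a vector space of dimension $n=N+1$, let $f\neq0$ be a cubic form on $V$, and let $X=V(f)\subset\p(V)$. We write $xyz$ for the symmetric trilinear form with $x^3=f(x)$, and $xy\in V^*$ for the linear form $z\mapsto xyz$. This is the product in the apolar algebra, used for the same circle of questions in \cite{BFP}. A product of subspaces means the span of the products. The polar quadric of $x$ and its kernel are
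$$Q_x(z)=xz^2,\qquad K_x=\{y\in V\;:\;xy=0\}.$$
The cubic is a cone if and only if $Q_y=0$ for some $y\ne0$.

The polar map is $[p]\mapsto[p^2]$, and the tangent space to $Z$ at a general point $[p^2]$ is $\p(pV)$. Hence $c=\codim(Z)$ is the minimum of $\dim K_p$, and $\rk\Hess_f=n-c$. \emph{Unless otherwise stated, we assume that $c\ge1$ and that $X$ is not a cone.}

Let $\Gamma\subset V\times V$ be the closure of $\{(p,y):\dim K_p=c,\ y\in K_p\}$. It is irreducible of dimension $n+c$. The rational map $p\mapsto K_p$ to the Grassmannian extends to an open set $V^\circ$ whose complement has codimension at least two, and over $V^\circ$ the variety $\Gamma$ is a vector bundle of rank $c$. The closure $Y$ of the second projection of $\Gamma$ is the affine cone over $Z^*$. We put
$$M=\text{the span of }Y,\qquad r=\rk Q_y\quad\text{for general }y\in Y.$$
Thus $\langle Z^*\rangle\subseteq\Sing X$ means $M^2=0$, and $\langle Z^*\rangle\subseteq X$ means $M^3=0$.

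The space $yV\subseteq V^*$ carries the nondegenerate symmetric form $(yv,yw)=yvw$. Note that
\begin{equation}\label{pairing}
(\xi,yv)=\xi(v)\qquad\text{for }\xi\in yV.
\end{equation}

\subsection{Kernel fields}

A \emph{kernel field} is a holomorphic map $h$ from an open subset of $V$ to $V$ such that $p\,h(p)=0$. Every point of $\Gamma$ over $V^\circ$ lies on the graph of a kernel field. Since $\dim Y\le n$, a rational section of $\Gamma$ with a general $1$-jet at a general point is a kernel field dominating $Y$.

The next lemma is a form of the Gordan--Noether identity \cite{GN}. Its proof is Kronecker's argument for singular pencils of quadrics.

\begin{lema}\label{identities}
Let $h$ be a kernel field defined at $p$, let $v\in V$, and write $h(p+\tau v)=\sum h_i\tau^i$. Then:
\begin{enumerate}
\item[a)] $ph_ih_j=vh_ih_j=0$ for all $i,j$;
\item[b)] $h_0^2=h_0h_1=0$, $\ h_1^2=-2h_0h_2$ and $h_0h_2^2=0$;
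\item[c)] $ph_1=-vh_0$ and $p^2h_2=v^2h_0$.
\end{enumerate}
\end{lema}
\begin{proof}
We have $ph_0=0$ and $ph_{i+1}=-vh_i$, which gives c). Moreover $ph_{i+1}h_j=-vh_ih_j=ph_ih_{j+1}$. Hence $ph_ih_j=ph_0h_{i+j}=0$, proving a).

In particular $vh_0^2=0$ for every $v$, so that $h^2=0$ identically. Expanding $h(p+\tau v)^2=0$ we get $h_0h_1=0$, $h_1^2=-2h_0h_2$ and $h_1h_2=-h_0h_3$. Therefore $2h_0h_2^2=-h_1^2h_2=h_0h_1h_3=0$.
\end{proof}

We also write $h_v$ for the directional derivative $h_1$. For $c=1$ the next statement is in \cite[Section 2]{GR}, where $\p(K_y)$ appears as a fibre of the Perazzo map $[p]\mapsto \p(K_p)$.

\begin{prop}\label{tangent}
Let $y\in Y$ be general and let $T_y\subset V$ be the tangent space to $Y$ at $y$. Then
$$\dim Y=r+c,\qquad T_y\subseteq K_y,\qquad T_yK_yK_y=0.$$
In particular $\dim(Z^*)=r+c-1$.
\end{prop}
\begin{proof}
The fibre of $\Gamma$ over $y$ is $K_y$, of dimension $n-r$. This gives $\dim Y$. Differentiating $y^2=0$ along $Y$ we get $yT_y=0$. For general $p\in K_y$, every $t\in T_y$ lifts to a tangent vector $(v,t)$ to $\Gamma$ at $(p,y)$. Then $vy+pt=0$, so that $p^2t=0$. Polarizing in $p$ gives the last equality.
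\end{proof}

\section{The scroll structure in arbitrary dimension}\label{secscroll}

By Proposition \ref{tangent}, $X\cap\p(K_y)$ is a cone whose vertex contains the tangent space to $Z^*$ at $[y]$. The difficulty is to show that these cones fill up $X$, since a priori $X$ could be a union of special fibres. The following lemma excludes this. No generality is assumed in it.

\begin{lema}\label{sphere}
Let $h$ be a kernel field defined at $p$, with $y=h(p)\neq0$. Then there is $z\in K_y$ such that $p^2z\ne0$ and $pz^2=0$.
\end{lema}
\begin{proof}
Since $X$ is not a cone, $k=\rk Q_y\ge1$. Choose $v_1,\dots,v_k\in V$ with $yv_iv_j=\delta_{ij}$. They form a basis of $V/K_y$. For $\xi$ in the real unit sphere $S^{k-1}$ put $v=\sum\xi_jv_j$, let $h_2$ be the corresponding Taylor coefficient, and write
$$h_2\equiv\sum_j\bigl(\alpha_j(\xi)+\sqrt{-1}\,\beta_j(\xi)\bigr)v_j\pmod{K_y}$$
with $\alpha(\xi),\beta(\xi)\in\mathbb R^k$. Since $h_2$ is quadratic in $v$, the map $\alpha$ is even. The relations $yvh_2=0$ and $yh_2^2=0$ of Lemma \ref{identities} give
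$$\alpha(\xi)\cdot\xi=0,\qquad|\alpha(\xi)|=|\beta(\xi)|.$$

We claim that $\alpha$ has a zero. This is clear for $k=1$. If $k\ge2$ and $\alpha$ has no zero, then $\alpha/|\alpha|$ maps each point of $S^{k-1}$ to an orthogonal point. It is thus homotopic to the identity and has degree one. But a smooth even map has even degree, because the preimages of a regular value come in pairs. This proves the claim.

At a zero of $\alpha$ we also have $\beta=0$, so that $z=h_2\in K_y$. By Lemma \ref{identities}, $p^2z=yv^2=1$ and $pz^2=0$.
\end{proof}

\begin{thm}\label{scroll}
Let $X\subset\p^N$ be a cubic hypersurface with vanishing hessian, not a cone. Then $X$ is a scroll in linear spaces tangent to $Z^*$. More precisely, through a general point of $X$ there passes a linear space of dimension $\dim(Z^*)+1$ which lies in $X$ and contains the tangent space to $Z^*$ at a general point.

If $\codim(Z)=1$, the Perazzo map sends $X$ dominantly to $Z^*$, and the point of tangency is the image of the given point of $X$.
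\end{thm}
\begin{proof}
Let $X_0\subset V$ be the affine cone over an irreducible component of $X$. Let $\Gamma_0$ be the part of $\Gamma$ lying over $X_0\cap V^\circ$. Its closure is an irreducible divisor in $\Gamma$. Let $Y_0\subseteq Y$ be the closure of its second projection. We claim that $Y_0=Y$.

Over the open subset of $Y_0$ where $\dim K_y$ is minimal, the pairs $(p,y)$ with $p\in K_y$ form a vector bundle. Its closure $\Gamma_1$ is irreducible and contains $\Gamma_0$. For general $(x,y)\in\Gamma_0$, Lemma \ref{sphere} gives $z\in K_y$ with $x^2z\neq0$. Since also $x\in K_y$, the form $f$ does not vanish identically on $K_y$.

Therefore the closure of the first projection of $\Gamma_1$ is irreducible and strictly contains $X_0$, so it equals $V$. A general point $(p,y)\in\Gamma_1$ then has $\dim K_p=c$, whence $\Gamma_1\subseteq\Gamma$. As $\Gamma_1$ strictly contains the divisor $\overline{\Gamma_0}$, we get $\Gamma_1=\Gamma$ and $Y_0=Y$.

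Now let $(x,y)\in\Gamma_0$ be general. By the claim, Proposition \ref{tangent} applies to $y$. From $x^3=0$ and $T_yK_yK_y=0$ we see that $f$ vanishes on $\C x+T_y$. Finally $x\notin T_y$, because $x^2z\ne0$ for some $z\in K_y$.
\end{proof}

The same lemma bounds $r$. For $c=1$ the inequality below is Theorem 3.1 of the published version of \cite{GR}, as quoted in \cite[Section 2]{BFG}.

\begin{prop}\label{bound}
We have $\rk\Hess_f\ge2r+2$.
\end{prop}
\begin{proof}
Let $(p,y)\in\Gamma$ be general and let $z$ be as in Lemma \ref{sphere}. The restriction of $Q_p$ to $K_y$ has $T_y$ in its kernel. Its Gram determinant on $p,z$ is $-(p^2z)^2\ne0$. Hence $2\le\dim K_y/T_y=n-c-2r$.
\end{proof}

\section{Perazzo fibrations and cubics in $\p^N$ with $N\le13$}\label{secfib}

A cubic form $g$ has the shape \eqref{perazzo}, with $x_1,\dots,x_m$ coordinates along a subspace $S$, exactly when $S^2=0$ for the product defined by $g$. We say that $g$ has \emph{$k$ relations along $S$} if moreover the $C_i$ have transcendence degree at most $m-k$. By the jacobian criterion, this means that $S$ meets the kernel of the general polar quadric of $g$ in dimension at least $k$. A \emph{Perazzo form} is a cubic with one relation along some subspace. Linear relations are allowed, so cones are Perazzo forms.

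The following notion is modelled on the examples of Gordan and Noether, whose sections by the linear spaces through a fixed one are cones, see \cite[Section 2]{CRS}.

\begin{defin}
An arbitrary cubic form $f$ on $V$ is a \emph{Perazzo fibration over $\p^s$} if there is a linear surjection $a:V\to A=\C^{s+1}$ with the following property. For general $b\in A$, the restriction of $f$ to $V_b=a^{-1}(\C b)$ has $s+1$ relations along a subspace $S_b\subseteq\ker a$.
\end{defin}

We regard $A^*$ as a subspace of $V^*$, so that $b^\perp\subset A^*$ is the annihilator of $V_b$. For $s=0$ we recover the Perazzo forms. For general $p\in V_b$, the space $\{z\in S_b:pz\in b^\perp\}$ has dimension at least $s+1$, while $\dim b^\perp=s$. Hence a Perazzo fibration satisfies
\begin{equation}\label{converse}
K_p\cap\ker a\ne0\qquad\text{for general }p\in V.
\end{equation}
In particular its hessian vanishes. To go in the other direction we need two lemmas.

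\begin{lema}\label{pencil}
Let $\psi:V\dashrightarrow\p(V^*)$ be a rational map such that $\psi(q)$ vanishes at $q$. If the closure $C$ of its image has dimension at most one, then $C$ is a line.
\end{lema}
\begin{proof}
The graph of $\psi$ lies in $I=\{(q,\xi)\in V\times C:\xi(q)=0\}$, which is irreducible of dimension $n-1+\dim C$. Thus $C$ is a curve and $I\to V$ is birational. The degree of this projection is $\deg C$.
\end{proof}

\begin{lema}\label{spinor}
Let $U$ be a nondegenerate quadratic space of dimension at most five. Let $\pi:V\to U$ be a linear surjection, and let $B:V\to U$ be a homogeneous quadratic map with $(B,B)=(B,\pi)=0$ identically. Then the image of $B$ spans a totally isotropic subspace.
\end{lema}
\begin{proof}
Assume $B\neq0$. Adding the same summand to $U$ and to $V$, we may suppose $\dim U=5$. The Clifford algebra of $U$ has a module of dimension four. Through it, $\pi$ and $B$ become $4\times4$ matrices over $\C[V]$ with
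$$\pi^2=(\pi,\pi),\qquad B^2=0,\qquad\pi B=-B\pi.$$
The graded ring $O=\C[V][w]/(w^2-(\pi,\pi))$ is factorial, since it is defined by a quadric of rank $6\ge5$, see \cite[Exercise II.6.5]{Ha}. Consider the nonzero matrix
$$P=B(w-\pi)=(w+\pi)B.$$

Over the fraction field of $O$, the eigenspaces $E_\pm$ of $\pi$ for the eigenvalues $\pm w$ are conjugate under $w\mapsto-w$. We have $BE_\pm\subseteq E_\mp$ and $\rk B\le2$. Hence the image $BE_-$ of $P$ has dimension one. By factoriality, $P=\sigma\sigma'$ is the product of a homogeneous column and a homogeneous row, whose degrees add up to three. Transposing all the matrices and changing the sign of $w$ if necessary, we may assume $\deg\sigma\le1$.

Write $\sigma=\sigma_0+w\sigma_1$, with $\sigma_0$ over $\C[V]$ and $\sigma_1$ constant. From $\pi P=wP$ we get $\pi\sigma=w\sigma$, so that $\sigma_0=\pi\sigma_1$ and $\sigma_1\ne0$. From $BP=0$ we get $B\sigma_1=0$. Thus $B$ takes values in the subspace $\{u\in U:u\sigma_1=0\}$, all of whose vectors are isotropic.
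\end{proof}

\begin{thm}\label{structure}
Let $X=V(f)\subset\p^N$ be a cubic with vanishing hessian, not a cone. Suppose that $r\le5$, that is, $\dim(Z^*)\le\codim(Z)+4$. Then exactly one of the following holds:
\begin{enumerate}
\item[i)] $\langle Z^*\rangle\subseteq\Sing X$, and $f$ is a Perazzo form with $c$ relations;
\item[ii)] $\langle Z^*\rangle$ lies in $X$ but not in $\Sing X$, $r\ge4$, and $f$ is a Perazzo fibration over $\p^2$ whose general fibre has $c+2$ relations;
\item[iii)] $\langle Z^*\rangle\not\subseteq X$, $r=5$, and $f$ is a Perazzo fibration over $\p^1$ whose general fibre has $c+1$ relations.
\end{enumerate}
In the last two cases $M\subseteq\ker a$.
\end{thm}
\begin{proof}
If $M^2=0$, take $S=M$. From now on let $M^2\ne0$, and fix a rational kernel field $h$ dominating $Y$. For general $y_1\in Y$ consider
$$\psi:V\dashrightarrow\p(y_1V),\qquad\psi(q)=[y_1h(q)].$$
The form $\psi(q)$ vanishes at $q$. The closure $Y_1$ of the image of $\psi$ spans $\p(y_1M)$. Since $h^2=0$, it lies on the smooth quadric of isotropic vectors of $\p(y_1V)=\p^{r-1}$.

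\smallskip
\emph{Step 1: the case $\dim Y_1\le1$.} By Lemma \ref{pencil}, $Y_1$ is a line. Hence $y_1M$ is totally isotropic of dimension two, which gives $r\ge4$ and $M^3=0$.

Two general lines $\p(yM)$ and $\p(y'M)$ meet at $[yy']$. So these lines either have a common point or lie in a plane. A common point would be a nonzero linear form vanishing at the general $p\in V$, which is absurd. Therefore $A^*=M^2$ has dimension three. It defines a surjection $a:V\to A$ with $M\subseteq\ker a$, and
\begin{equation}\label{caseii}
yM=b^\perp\qquad\text{for general }(p,y)\in\Gamma,\quad b=a(p).
\end{equation}

\smallskip
\emph{Step 2: if $\dim Y_1\ge2$, then $Y_1$ is a quadric cone.} The smooth quadric in $\p^{r-1}$ contains no plane, so $\dim yM\ge4$ for general $y\in Y$. Let $q$ be general, let $y=h(q)$, and put $B(v)=h_v^2$, the derivative being taken at $q$. The tangent space to the affine cone over $Y_1$ at $y_1y$ is $\Theta=\{y_1h_v:v\in V\}$. It has dimension at least three, so it is not totally isotropic. Since
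$$(y_1h_v,y_1h_v)=B(v)(y_1),$$
we get $B\ne0$.

By Lemma \ref{identities}, Lemma \ref{spinor} applies with $U=yV$ and $\pi(v)=yv$. Thus the values of $B$ span a totally isotropic subspace $L\subset yV$, and $\dim L\le2$. The identity $B(v)(v)=0$ now forces $\dim L=2$ and
\begin{equation}\label{B}
B(v)=\ell(v)\bigl(m_1(v)m_2-m_2(v)m_1\bigr),
\end{equation}
where $m_1,m_2$ is a basis of $L$ and $0\neq\ell\in V^*$. So the quadratic form of $\Theta$ pulls back to $\ell\,m'$, where
$$m'=m_2(y_1)m_1-m_1(y_1)m_2\neq0.$$
Its rank is at most two. Hence $Y_1$ is not a smooth quadric threefold, and it must be a surface.

Let $\Pi\subset V^*$ be the annihilator of $\ker d\psi_q=\{v:y_1h_v\in\C y_1y\}$. It has dimension two. It contains $\ell$ and $m'$, because $y_1y$ is orthogonal to $\Theta$. It also contains $y_1y$, because $y_1yv=-y_1h_vq=0$ for $v\in\ker d\psi_q$.

If $\ell$ and $m'$ were independent for general $y_1$, we would get $y_1y\in\C\ell+L$ for general $y_1$, and then $\dim yM\le3$. Hence $\ell$ is proportional to $m'$. It follows that $\ell\in L$ and that $\ell(y_1)=0$ for general $y_1$, that is, $\ell\in M^\perp$.

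By \eqref{pairing}, $yV\cap M^\perp$ is the orthogonal of $yM$ in $yV$. We conclude that
\begin{equation}\label{ell}
r=5,\qquad yV\cap M^\perp=\C\ell,\qquad\ell\in yM=\{yv:\ell(v)=0\}.
\end{equation}
In particular $Q_y|_M$ has rank three, so $M^3\ne0$. Moreover $[\ell]$ depends only on $y$, and we write $\ell=\ell_y$. The surface $Y_1$ is the quadric cone in $\p(y_1M)=\p^3$ with vertex $[\ell_{y_1}]$.

\smallskip
\emph{Step 3: in the situation of Step 2, the forms $\ell_y$ move in a pencil.} Put
$$R=\{z\in M:zM^2=0\}.$$
By \eqref{ell}, $yR\subseteq\C\ell_y$. The kernel of the form on $\Theta$ is spanned by $y_1y$ and $\ell_{y_1}$, and the form pulls back to a nonzero multiple of $\ell^2$. Hence
$$\ker\ell=\{v:y_1h_v\in\C y_1y+\C\ell_{y_1}\}.$$
This has two consequences.

First, $\ker\ell$ is the tangent space to the fibre of $\psi$ followed by the projection of $Y_1$ onto a conic. So near $q$ there are coordinates $\tau,x_1,\dots,x_{n-1}$ with $\ker d\tau=\ker\ell_h$ at each point.

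Secondly, for $v\in\ker\ell$ and general $y_1,y_2\in Y$ we have $y_1y_2h_v=\lambda(y_1)\,y_1y_2y$. By symmetry in $y_1,y_2$, the function $\lambda$ is constant. Therefore $h_v-\lambda y\in R$, and the class of $h$ in $\p(M/R)$ depends only on $\tau$. Multiplying $h$ locally by an invertible function, which only rescales $B$, we may assume that its class in $M/R$ depends only on $\tau$.

Let $\partial$ be a general constant combination of the $\partial/\partial x_i$, and let $h'=\partial_\tau h$. Then $\partial h$ and $\partial h'$ take values in $R$. We have $h\,\partial h=0$, and $(\partial h)^2=0$ by \eqref{B}. Differentiating with respect to $\tau$ gives
$$h\,\partial h'=-h'\,\partial h,\qquad\partial h\,\partial h'=0.$$
Polarizing \eqref{B}, with the basis chosen so that $m_1=\ell$, we find at $q$
$$2h'\,\partial h=-\ell(\partial_\tau)\,m_2(\partial)\,\ell\ne0.$$
Now fix the vector $z=\partial h'(q)\in R$. For $q'$ near $q$, the form $zh(q')$ is a nonzero multiple of $\ell_{h(q')}$. Its derivative along $\partial$ at $q$ is $z\,\partial h(q)=0$. Hence the rational map $q\mapsto[\ell_{h(q)}]$ has rank at most one. Since $\ell_{h(q)}\in h(q)V$ vanishes at $q$, Lemma \ref{pencil} shows that the image is dense in a line $\p(A^*)$.

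We obtain a surjection $a:V\to A=\C^2$ with $M\subseteq\ker a$. The level sets of $\tau$ are open subsets of the hyperplanes $V_b$. Thus, for general $(p,y)\in\Gamma$ and $b=a(p)$,
\begin{equation}\label{caseiii}
\C\ell_y=b^\perp,\qquad\text{and the class of $y$ in $\p(M/R)$ depends only on $[b]$.}
\end{equation}

\smallskip
\emph{Step 4: the fibres.} Let $s=\dim A-1$. For general $b$, let $S_b\subseteq M$ be the span of the spaces $K_p$ with $p\in V_b$ general. Let $(p,y)$ and $(p',y')$ be general points of $\Gamma$ over $V_b$. Then $yy'\in b^\perp$. For $s=2$ this follows from \eqref{caseii}. For $s=1$ it follows from $y'\in\C y+R$ and $yR\subseteq b^\perp$. Hence $S_b^2=0$ for the product defined by $f|_{V_b}$.

A kernel field through $(p,y)$ maps a neighbourhood of $p$ in $V_b$ to $S_b$. Its derivative along $m\in M$ is therefore a vector $z\in S_b$ with $pz=-ym$. So
\begin{equation}\label{onto}
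b^\perp\subseteq yM\subseteq pS_b.
\end{equation}
Since $K_p\subseteq S_b$, the space $\{z\in S_b:pz\in b^\perp\}$ has dimension $c+s$. This says that $f|_{V_b}$ has $c+s$ relations along $S_b$.
\end{proof}

\begin{cor}\label{N13}
For $N\le13$, a cubic hypersurface in $\p^N$ has vanishing hessian if and only if its equation is a Perazzo form or a Perazzo fibration over $\p^1$ or $\p^2$.

If such a cubic is not a cone, then $\langle Z^*\rangle\ne\p^N$. Moreover $\langle Z^*\rangle\subseteq X$ for $N\le11$, and $\langle Z^*\rangle\subseteq\Sing X$ for $N\le9$.
\end{cor}
\begin{proof}
Cones are Perazzo forms. For the other cubics with vanishing hessian, Proposition \ref{bound} gives $2r+2\le N$. Apply Theorem \ref{structure}, and use \eqref{converse} for the converse.
\end{proof}

\section{Canonical forms in $\p^N$ with $N\le12$}\label{seccan}

In the next statement all the letters $a_i,u_i,v_i,w_i,x_i,x_{ij},\mu_i$ denote linear forms, not necessarily independent. We write $\det(a,u,v)$ for the determinant with columns $(a_1,a_2,a_3)$, $(u_1,u_2,u_3)$, $(v_1,v_2,v_3)$, and we put
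$$J(u)=\det\begin{pmatrix}u_0&u_1&u_2\\u_1&u_2&u_3\\u_2&u_3&u_4\end{pmatrix}.$$

\begin{thm}\label{canonical}
Let $f$ be a cubic form with vanishing hessian and $\rk\Hess_f\le12$, in any number of variables. If $f$ is not a Perazzo form, then $\rk\Hess_f=10+k$ with $0\le k\le2$, and $f$ can be written in one of the following ways, where $D$ is a cubic form:
\begin{align*}
&\det(a,u,v)+\sum_{1\le i\le j\le3}x_{ij}a_ia_j+D(a,w_1,\dots,w_k);\tag{A}\\
&\det(a,u,v)+w_1\sum_{i=1}^3x_ia_i+D(a,w_1,\dots,w_k),\qquad k\ge1;\tag{B}\\
&\det(a,u,v)+\sum_{1\le i\le j\le4}x_{ij}a_ia_j,\qquad k=2;\tag{C}\\
&J(u)+\sum_{i=0}^3\mu_i(a_1u_{i+1}-a_2u_i)+\sum_{1\le i\le j\le2}x_{ij}a_ia_j,\qquad k=2.\tag{D}
\end{align*}
Conversely, each of these forms has hessian of rank at most $10+k$.

Consequently, for $N\le12$, the cubics in $\p^N$ with vanishing hessian are exactly those defined by a Perazzo form or by one of the forms {\rm(A)--(D)} with $k\le N-10$.
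\end{thm}

We first prove the converse. A linear substitution cannot raise the rank of the hessian, so we may take all the letters to be independent variables. The rank is then the transcendence degree of the partial derivatives.

In (A) and (B), the derivatives with respect to $u,v,x$ are functions of $a\times u$, $a\times v$ and a vector proportional to $a$. The first two vectors are orthogonal to the third, so these derivatives have transcendence degree at most $7$. There are $3+k$ other derivatives. In (C), the same count with $a_4$ added gives $8+4$.

For (D) put $\gamma(a)=(a_1^4,a_1^3a_2,\dots,a_2^4)$. The forms $a_1u_{i+1}-a_2u_i$ are a basis of the linear forms in $u$ vanishing at $\gamma(a)$. Since $\gamma(a)$ is a singular point of $J$, the linear form $\Hess_J(u)\gamma(a)$ vanishes at $\gamma(a)$. Hence there is a unique $\dot\mu$ such that the vector field
\begin{equation}\label{fieldD}
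(\dot a,\dot u,\dot\mu)=(0,\gamma(a),\dot\mu)
\end{equation}
kills the derivatives of $f$ with respect to $u,\mu,x$. These depend only on the $11$ variables $a,u,\mu$, so they have transcendence degree at most $10$. There are two other derivatives.

For the direct implication, $f$ is not a cone and $r\le5$ by Proposition \ref{bound}. We are therefore in case ii) or iii) of Theorem \ref{structure}, and we keep the notation of its proof.

\subsection{The case $\langle Z^*\rangle\subseteq X$}

We need a lemma on nets of singular quadrics. The use of the degree of the kernel bundle follows \cite{EH}.

\begin{lema}\label{nets}
Let $\dim A=3$, and let $E\times E\to A^*$ be a symmetric product on a space $E\neq0$, with zero radical. For $b\in A$ put $q_b(y)=y^2(b)$. Suppose that the kernels of the general $q_b$ span $E$. Let $\rho$ be the rank and $\kappa$ the corank of the general $q_b$.
\begin{enumerate}
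\item[a)] If $\rho\le7$, then $\kappa\le2$.
\item[b)] If $\rho\le6$, then $\rho=4$, and in suitable coordinates $q_b=\det(b,u,v)$, where $E$ is either $A\oplus A$ or its hyperplane $u_2=v_1$.
\end{enumerate}
In {\rm b)} the general kernel consists of the pairs $(\alpha b,\beta b)$, with $(\alpha,\beta)$ proportional to $(b_1,b_2)$ in the case of the hyperplane.
\end{lema}
\begin{proof}
Outside a finite subset of $\p(A)$, the general kernels extend to a subbundle $\mathcal K\subset E\otimes\mathcal O$, of rank $\kappa$ and degree $-d$. On a general line, the determinant of the form induced on the quotient bundle is a nonzero section of $\mathcal O(\rho-2d)$. Hence $2d\le\rho$, and $d\le3$.

Let $\mathcal Y$ be the smooth variety of pairs $(b,y)$ with $b\in A\setminus\{0\}$ and $y\in\mathcal K_{[b]}$. For two such pairs, $yy'$ vanishes at $b$ and at $b'$. Thus
$$yy'=\omega\cdot\det(b,b',\,\cdot\,)$$
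for a skew function $\omega$ on $\mathcal Y\times\mathcal Y$. This function is regular where $b\wedge b'\ne0$, and hence everywhere, since the remaining locus has codimension two. So $\omega\in\Lambda^2\mathcal O(\mathcal Y)$. In other words, it is the pull-back of a symplectic form, still called $\omega$, by a map $t:\mathcal Y\to W$ whose image spans the finite dimensional space $W$.

The map $t$ is linear in $y$ and homogeneous of degree $-1$ in $b$. It is injective in $y$, because the radical of $E$ is zero. It therefore identifies $\mathcal K(1)$ with a subbundle $\mathcal T\subseteq W\otimes\mathcal O$ of degree $\kappa-d\le0$.

Give $A\otimes W$ the product $(b\otimes t)(b'\otimes t')=\omega(t,t')\det(b,b',\,\cdot\,)$, and let $E'$ be the span of the spaces $b\otimes\mathcal T_b$. Then $E$ is the quotient of $E'$ by its radical. Through $\omega$, regard $m\in E'$ as a map $W\to A$. It lies in the radical exactly when $m(\mathcal T_b)\subseteq\C b$ for all $b$. If such an $m$ is nonzero, it is onto, so $m=\sum_{i=1}^3e_i\otimes t_i$ with independent $t_i$. The equality $m^2=0$ gives $\omega(t_i,t_j)=0$. Hence $E=E'$ whenever $\dim W\le4$.

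There are four possibilities.

\emph{The case $d=\kappa$.} Here $\mathcal T_b$ is constant, so it equals $W$. Since $\dim W$ is even, $\kappa=2$ and $E=A\otimes W=A\oplus A$. As $\kappa\le d\le 3$, this already proves a).

\emph{The case $(\kappa,d)=(1,2)$.} Here $\mathcal T_b$ is spanned by a linear function of $b$. Thus $\dim W=2$ and we may take $\mathcal T_b=\C(b_1,b_2)$. Then $E$ is the hyperplane $u_2=v_1$.

\emph{The case $(\kappa,d)=(2,3)$.} Here $\dim W\ge4$, and the Pl\"ucker coordinates of $\mathcal T_b$ are linear in $b$. A linear space in the Grassmannian consists of planes which lie in a fixed $3$-space or contain a fixed vector. So $W=\C t_0\oplus A$ and $\mathcal T_b=\C t_0+\C b$. Then $E=(A\otimes t_0)\oplus S^2A$ has dimension $9$, and $\rho=7$.

\emph{The case $(\kappa,d)=(1,3)$.} Here $\mathcal T_b=\C\,\theta(b^2)$ for a surjection $\theta:S^2A\to W$. If $\dim W=2$, then $\rho\le4<2d$. Hence $\dim\ker\theta\le2$. Let $g$ lie in the kernel of the surjection $S^3A\to E$ given by $b^3\mapsto b\otimes\theta(b^2)$, and let $g_\alpha\in S^2A$ be its contraction with $\alpha\in A^*$. By the description of the radical, there is $\lambda\in A^*$ such that
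$$\omega(\theta g_\alpha,\theta(\,\cdot\,))=\lambda\alpha\in S^2A^*\qquad\text{for all }\alpha.$$
Evaluating at $g_\alpha$ gives $g(\lambda,\alpha,\alpha)=0$, so $g_\lambda=0$. Taking $\alpha=\lambda$ then gives $\lambda=0$. Thus every $g_\alpha$ lies in $\ker\theta$.

By Macaulay's bound \cite[Theorem 4.2.10]{BH}, a standard graded algebra of dimension at most two in degree two has dimension at most two in degree three. Apply this to the algebra defined by the quadrics $(\ker\theta)^\perp$. We find that the elements $g$ form a space of dimension at most two. Hence $\dim E\ge8$ and $\rho\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical} in case {\rm ii)}]
Let $R_0=\{z\in M:zM=0\}$ and $E=M/R_0$, with its product to $M^2=A^*$. Let $L_b\subseteq M$ be the preimage of $\ker q_b$. It contains $S_b$, so these spaces span $M$ and Lemma \ref{nets} applies.

Put $k=\dim(\ker a/M)$. For general $b$, the quadrics $Q_y|_{V_b}$ with $y\in L_b$ are functions on $V_b/M$. Let $j\le k+1$ be their transcendence degree. By Step 4 above, $\{y\in L_b:py\in b^\perp\}$ has dimension $c+2$. Hence $\dim L_b=c+2+j$, and
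$$12\ge\rk\Hess_f=3+k+\dim M-c=5+k+\rho+j.$$

Thus $\rho\le7$ and $\kappa\le2$, so that $\dim R_0=\dim L_b-\kappa\ge c+j\geq 1$. For $0\ne z\in R_0$ we have $Q_z\ne0$, whence $j\ge1$. Therefore $\rho\le6$, and so $\rho=4$. Either $j=1$ and $\rk\Hess_f=10+k$, or $(j,k)=(2,1)$ and $\rk\Hess_f=12$.

Choose coordinates $x$ along $M$, together with $a_1,a_2,a_3,w_1,\dots,w_k$ vanishing on $M$. Then
$$f=\det(a,u,v)+C(x;a,w)+D(a,w),$$
where $u,v,C$ are linear in $x$. If $(j,k)=(2,1)$, this is (C) with $a_4=w_1$.

Let $j=1$. Then the quadrics $C(y;a,w)$ with $y\in L_b$ are proportional on $V_b$. Take independent $z,z'\in R_0$. The nonconstant function $Q_z/Q_{z'}$ depends only on $a$, so $Q_z$ has a nonconstant factor in $\C[a]$. Either $Q_z\in\C[a]$ or, after a change of the coordinates $w$, the quadric $Q_z$ is $w_1$ times a linear form in $a$. Expand
$$C=C_0(x;a)+\sum_iw_iC_i(x;a)+\sum_{i\le l}w_iw_lC_{il}(x).$$
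By proportionality with $Q_z$, all the coefficients vanish for $x\in L_a$, except $C_0$ in the first case and $C_1$ in the second.

A coefficient vanishing for $x\in L_a$ vanishes on $R_0$, so it equals $\alpha(a)\cdot u+\beta(a)\cdot v$. If $E=A\oplus A$, then $\alpha\cdot a=\beta\cdot a=0$. In the case of the hyperplane, $\alpha\cdot a=a_2g$ and $\beta\cdot a=-a_1g$ for some $g\in\C[a]$. Subtracting $g\,(u_2-v_1)=0$, we reduce again to $\alpha\cdot a=\beta\cdot a=0$. By the exactness of the Koszul complex, $\alpha$ and $\beta$ are vector products with $a$.

Consequently $C$ equals $C_0$, respectively $w_1C_1$, plus $\det(a,u',v)+\det(a,u,v')$, with $u',v'$ linear in $(a,w)$. Replacing $u,v$ by $u+u',v+v'$ and changing $D$, we obtain (A), respectively (B).
\end{proof}

\subsection{The case $\langle Z^*\rangle\not\subseteq X$}

\begin{proof}[Proof of Theorem \ref{canonical} in case {\rm iii)}]
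Here $r=5$, so $\rk\Hess_f=12$ and $\dim\ker a=c+10$. The form $f|_M$ descends to $E=M/R$. By \eqref{caseiii}, the image of $Y$ in $\p(E)$ is parametrized by a vector $\gamma(b)$ of binary forms, of some degree $d$, without common zeros. This identifies $E^*$ with a subspace of $S^dA^*$.

For general $b$ the space $G_b=\gamma(b)E\subset E^*$ has dimension three, since $Q_y|_M$ has rank three. Its elements vanish doubly at $b$, because $\gamma^2=0$ identically. Hence $\dim E\ge5$. Moreover:
\begin{equation}\label{nolinear}
\text{a linear map $\xi:A\to M^*$ with $\xi(b)\in G_b$ for general $b$ is zero.}
\end{equation}
Indeed $\xi(b)(\gamma(b'))$ is linear in $b$ and divisible by $(b\wedge b')^2$.

Split $V=A\oplus\ker a$. For $m\in M$ put $q_bm=(bm)|_M\in M^*$, and let $R_b=S_b\cap R$. By \eqref{caseiii}, $R_b$ is a hyperplane of $S_b$. We claim that, for general $b$,
\begin{equation}\label{Rb}
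q_bR_b=G_b,\qquad\dim R_b\ge c+4.
\end{equation}

Let $p=b+x$, with $x\in\ker a$ general, and let $y\in K_p$ be general. By \eqref{ell} we have $by=-xy\in yM$. Thus $q_bS_b\subseteq G_b$. On the other hand, $pR_b=pS_b\supseteq yM$ by \eqref{onto}. Since $RM\subseteq A^*$, we have $(pz)|_M=q_bz$ for $z\in R$. This gives the equality in \eqref{Rb}.

The spaces $K_p$ with $p\in V_b$ general sweep out a subvariety of $S_b$ of dimension at least $\dim Y-1=c+4$. If it were dense in $S_b$, then $S_b\subseteq T_y$. Proposition \ref{tangent} would give $p^2S_b=0$ for general $p\in V_b$, against $Q_y|_M\ne0$. Hence $\dim S_b\ge c+5$, which proves \eqref{Rb}.

By \eqref{nolinear} and \eqref{Rb}, $q_bR$ strictly contains $G_b$, and $R_b$ varies with $b$. So $\dim R\ge c+5$ and $\dim M\ge c+10$. It follows that
$$M=\ker a,\qquad\dim E=5,\qquad\dim R/R_b=1.$$

The quadratic forms induced by the $q_b$ on $R$ have $R_b$ in their kernels, so they have rank at most one. A linear family of such forms consists of proportional forms. Since $R_b$ varies, they all vanish, that is, $R^2=0$.

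For $z\in R$ the form $q_bz$ thus lies in $E^*\subseteq S^dA^*$. It is linear in $b$, and it vanishes at $b$ because $yR\subseteq b^\perp$. Hence
$$(q_bz)(b')=(b_1b'_2-b_2b'_1)\,\vartheta_z(b'),\qquad\vartheta_z\in S^{d-1}A^*.$$
The space $H$ of the forms $\vartheta_z$ has dimension $\dim q_bR\ge4$, and $A^*H\subseteq E^*$.

By the Hilbert--Burch theorem, a basis of $H$ has $\dim H-1$ minimal syzygies. Their degrees add up to $d-1-\deg g$, where $g$ is the greatest common divisor of $H$. At least $2\dim H-5$ of them are linear. Therefore $\dim H=4$, all three syzygies are linear, and $H=gS^3A^*$. Then $E^*=gS^4A^*$, and $g$ is constant because $\gamma$ has no zeros.

We can now take coordinates $u_0,\dots,u_4$ on $E$ with $u_i(\gamma(b))=b_1^{4-i}b_2^i$. The cubic $f|_M$ is singular along the rational normal quartic, so it vanishes on the secant variety $V(J)$. After rescaling, $f|_M=J(u)$. Splitting $M=E\oplus R$, we get
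$$f=J(u)+P(a;u)+\sum_{i=0}^3\mu_i(a_1u_{i+1}-a_2u_i)+\sum_{i\le j} x_{ij}a_ia_j,$$
where $P$ is linear in $a$ and quadratic in $u$. The relation $by^2=0$ gives $P(b;\gamma(b))=0$.

Modulo the four binomials $a_1u_{i+1}-a_2u_i$, any two monomials $a_lu_iu_j$ with the same value of $l+i+j$ are congruent. Hence $P$ lies in the ideal of these binomials and can be absorbed in the $\mu_i$. This is (D).
\end{proof}

The bounds $11$ and $9$ in Corollary \ref{N13} are sharp, as the next two examples show. In both of them the partial derivatives are linearly independent.

\begin{ex}
In $\p^{12}$ let
$$f=J(u)+\sum_{i=0}^3\mu_i(a_1u_{i+1}-a_2u_i)+x_1a_1^2+x_2a_2^2.$$
The field \eqref{fieldD} extends to a kernel field, since the two remaining equations determine $\dot x_1$ and $\dot x_2$. The derivatives with respect to $x$ and $\mu$ show that every kernel vector at a general point has $\dot a=0$ and $\dot u\in\C\gamma(a)$. Thus $c=1$, $a$ vanishes on $M$, and $M$ surjects onto the space of the $u_i$. Therefore $f|_M=J(u)\ne0$ and $\langle Z^*\rangle\not\subseteq X$.
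\end{ex}

\begin{ex}
In $\p^{10}$ let $f=\det(a,u,v)+x_1a_1^2+x_2a_2^2$. At a general point, choose $\alpha,\beta$ so that $\alpha v-\beta u+(0,0,2a_1a_2)\in\C a$. Then
$$(\dot a,\dot u,\dot v,\dot x_1,\dot x_2)=(0,\alpha a,\beta a,a_2^2,-a_1^2)$$
is a kernel vector. The product of two general such vectors is a nonzero multiple of $(\alpha\beta'-\alpha'\beta)\det(a,a',\,\cdot\,)\ne0$. Hence $\langle Z^*\rangle\not\subseteq\Sing X$.
\end{ex}

\section{An example in higher dimension}\label{secex}

In view of Corollary \ref{N13}, one may ask whether every cubic with vanishing hessian is a Perazzo fibration over some $\p^s$, or at least whether its polar image is always a cone. By reflexivity, $Z$ is a cone if and only if $M\neq V$. Both questions have a negative answer. In degree four, a polar image which is not a cone already arises from the non-regular irreducible prehomogeneous space of $\mathrm{Sp}_{2m}\times\mathrm{SO}_3\times\mathrm{GL}_1$, $m\ge 2$, in \cite{SK}.

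\begin{thm}\label{P31}
Let $u,v,b_1,\dots,b_4\in\C^3$, let $m_1,\dots,m_4\in\C^2$, and let $\Xi$ be a $3\times2$ matrix. In these $32$ variables put
$$f=\det(u,b_1,b_2)+\det(v,b_3,b_4)+\sum_{i=1}^4b_i^t\,\Xi\,m_i.$$
Then $V(f)\subset\p^{31}$ is not a cone, its hessian vanishes, $\codim(Z)=1$ and $\langle Z^*\rangle=\p^{31}$. In particular $Z$ is not a cone, and $f$ is not a Perazzo fibration over any $\p^s$.
\end{thm}
\begin{proof}
The form is invariant under $G=\mathrm{SL}_3\times\mathrm{SL}_2\times\mathrm{GL}_2\times\mathrm{GL}_2$. The first two factors act on $\C^3$ and $\C^2$, and dually on $\Xi$. The third acts on the pair $(b_1,b_2)$, dually on the pair $(m_1,m_2)$, and on $u$ by the inverse of the determinant. The fourth acts in the same way on $(b_3,b_4)$, $(m_3,m_4)$ and $v$. The seven blocks
$$u,\quad v,\quad(b_1,b_2),\quad(b_3,b_4),\quad(m_1,m_2),\quad(m_3,m_4),\quad\Xi$$
are pairwise non-isomorphic irreducible $G$-modules. So every invariant subspace is a sum of blocks. As $f$ involves each block, the vertex of $V(f)$ is empty. To prove that the hessian vanishes and that $M=V$, it suffices to find, at a general point, a kernel vector with all seven components nonzero.

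Let $e_0,e_1,e_2$ be the standard basis of $\C^3$, and let $\xi_0,\xi_1,\xi_2$ be the rows of $\Xi$. Using $G$, we may assume that the general point has
$$b_1=b_3=e_0,\qquad b_2=e_1,\qquad b_4=e_2.$$
A kernel vector is a first order variation which leaves unchanged all the gradients
\begin{gather*}
f_u=b_1\times b_2,\qquad f_v=b_3\times b_4,\qquad f_{m_i}=b_i^t\Xi,\qquad f_\Xi=\sum b_im_i^t,\\
f_{b_1}=b_2\times u+\Xi m_1,\qquad f_{b_2}=u\times b_1+\Xi m_2,\\
f_{b_3}=b_4\times v+\Xi m_3,\qquad f_{b_4}=v\times b_3+\Xi m_4.
\end{gather*}
We look for those with
\begin{equation}\label{ansatz}
\dot b_1=\dot b_3=0,\qquad\dot b_2=se_0,\qquad\dot b_4=te_0.
\end{equation}
Then $f_u$ and $f_v$ are unchanged. The conditions on the $f_{m_i}$ are
$$\dot\xi_0=0,\qquad\dot\xi_1=-s\xi_0,\qquad\dot\xi_2=-t\xi_0.$$
The condition on $f_\Xi$ says that, for some $\kappa\in\C^2$,
$$\dot m_2=\dot m_4=0,\qquad\dot m_1=\kappa-sm_2,\qquad\dot m_3=-\kappa-tm_4.$$
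The conditions on $f_{b_2}$ and $f_{b_4}$ are
$$(\dot u_1,\dot u_2)=(\xi_0m_2)(-t,s),\qquad(\dot v_1,\dot v_2)=(\xi_0m_4)(-t,s).$$

Six equations remain, from $f_{b_1}$ and $f_{b_3}$. The $e_2$-component of the first determines $\dot u_0$, and the $e_1$-component of the second determines $\dot v_0$. The two $e_0$-components are $\xi_0\kappa$ and $-\xi_0\kappa$, so they impose a single condition. We are left with
\begin{gather*}
\xi_0\kappa=0,\\
s\,(u_2+\xi_0m_1+\xi_1m_2)=\xi_1\kappa,\qquad t\,(v_1-\xi_0m_3-\xi_2m_4)=\xi_2\kappa.
\end{gather*}
At a general point this system has a one-dimensional space of solutions, and a nonzero solution has $s\ne0$ and $t\ne0$. Since $\xi_0\dot m_1=-s\,\xi_0m_2$ and $\xi_0\dot m_3=-t\,\xi_0m_4$, all seven components of the kernel vector are nonzero. Hence $M=V$.

It remains to see that every kernel vector $y$ satisfies \eqref{ansatz}. Since $f_u$ is unchanged, $(\dot b_1,\dot b_2)$ is obtained from $(b_1,b_2)$ by a traceless $2\times2$ matrix. The relation $y^2=0$ gives $\dot b_1\times\dot b_2=0$, so this matrix is nilpotent. A linear space of nilpotent $2\times2$ matrices has dimension at most one. Hence $(\dot b_1,\dot b_2)$ is a multiple of the pair found above, and the same holds for $(\dot b_3,\dot b_4)$. Thus $c=1$.

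Finally, if $f$ were a Perazzo fibration, \eqref{converse} and $c=1$ would give $M\subseteq\ker a\ne V$.
\end{proof}

\end{document}
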